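\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ar}{Ar}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Cat}{\mathcal{C}\mathrm{at}}
\newcommand{\DCorr}{\mathbb{C}\mathrm{orr}}
\newcommand{\UnitLax}{\mathrm{Lax}_{\mathrm{un}}}
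\newcommand{\Sl}{\Cat_{/[\bullet]}}
\newcommand{\un}{\smallint}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\adj}[2]{\underset{#2}{\overset{#1}{\rightleftarrows}}}
\newcommand{\heading}[1]{\medskip\noindent\textbf{#1.}\ }

\begin{document}

\title{A short proof that every functor can be straightened}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Blom's theorem that $\infty$-categories over an $\infty$-category $\cC$ are classified by unital lax functors from $\cC$ to the double $\infty$-category of correspondences. The two sides embed into a common $\infty$-category, one reflectively and the other coreflectively. The resulting adjunction is an equivalence because this can be tested on the objects and arrows of $\cC$. The proof includes the construction of the double $\infty$-category, and it uses neither Morita categories nor straightening for locally cartesian fibrations.
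\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Lurie's straightening theorem \cite[\S 3.2]{HTT} turns a cocartesian fibration $p \colon \cD \to \cC$ into the diagram of its fibers. If $p$ is an arbitrary functor, then an arrow of $\cC$ need not induce a functor between fibers. It does still determine a \emph{correspondence}, namely the pullback $\cD \times_{\cC} [1] \to [1]$. Ayala--Francis \cite{AF} showed that these correspondences are compatible with composition exactly when $p$ is a Conduch\'e fibration. In general there is only a comparison map from the composite of two such correspondences to the correspondence of the composite arrow. Blom \cite{Blom} proved that these lax data determine $p$. The purpose of this paper is to give a short proof of his result.

\begin{theoremA}[{\cite[Theorem A]{Blom}}]\label{theoremA}
There is a double $\infty$-category $\DCorr$, with $\infty$-categories as objects and correspondences as horizontal arrows, together with equivalences of $\infty$-categories
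\[ (\Cat_\infty)_{/\cC} \simeq \UnitLax(\cC,\DCorr) \]
for all $\infty$-categories $\cC$. They are natural in $\cC$ with respect to pullback on the left and precomposition on the right.
\end{theoremA}

Here $\DCorr$ is the simplicial $\infty$-category that consists in degree $n$ of the Conduch\'e fibrations over $[n]$. A unital lax functor $F$ assigns to each simplex $\sigma \colon [n] \to \cC$ such a fibration $F_\sigma \to [n]$. It comes with coherent maps $\alpha^* F_\sigma \to F_{\sigma\alpha}$ for $\alpha \colon [m] \to [n]$, which are invertible when the image of $\alpha$ is convex.

Both directions of the equivalence are explicit. To straighten $\cD \to \cC$, one pulls it back along the edges $\{i-1 < i\}$ of $\sigma$ and glues these $n$ correspondences end to end. To unstraighten $F$, one declares an $n$-simplex over $\sigma$ to be a section of $F_\sigma \to [n]$.

\begin{remark}
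For ordinary categories the theorem goes back to B\'enabou; see \cite{Street}.
\end{remark}

\heading{Overview of the proof of Theorem \ref{theoremA}}
We drop the prefix ``$\infty$-'' from now on. Section \ref{sec:background} collects definitions and standard facts. In Section \ref{sec:corr} we construct $\DCorr$ inside the simplicial category $\Sl \colon [n] \mapsto \Cat_{/[n]}$. The latter is not a double category, but unital lax functors into it still make sense. In Sections \ref{sec:first} and \ref{sec:second} we construct two adjunctions, with left adjoints on top:
\begin{equation}\label{eq:two-adjunctions}
\UnitLax(\cC,\DCorr) \;\adj{\iota}{R}\; \UnitLax(\cC,\Sl) \;\adj{\Gamma}{\Pi}\; \Cat_{/\cC}.
\end{equation}
The functor $\iota$ is the inclusion, $R$ glues correspondences, $\Gamma$ takes sections, and $\Pi$ pulls back along all simplices of $\cC$.

The main observation is that the objects in the middle are presheaves on the arrow category $\Ar(\Delta_{/\cC})$ of the category of simplices of $\cC$. The adjunction $\Gamma \dashv \Pi$ is then induced by the adjunction between the diagonal $\Delta_{/\cC} \to \Ar(\Delta_{/\cC})$ and the source projection, and its unit can be read off directly.

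Neither adjunction in \eqref{eq:two-adjunctions} changes anything over the objects and arrows of $\cC$. By the Segal condition, this is enough to detect equivalences at both ends. Hence the composite adjunction is an equivalence, as we spell out in Section \ref{sec:straightening}. Section \ref{sec:epilogue} relates the result to earlier ones and is not needed for the proof.

\heading{Relation to other work}
Blom deduces Theorem \ref{theoremA} from two universal properties: that of the double category of spans, due to Haugseng \cite{Haugseng}, and that of the Morita double category. He proves the second in \cite[Part II]{Blom} using envelopes, cofree fibrations and a theory of vertical Kan extensions. Heine \cite{Heine} gave another proof, which constructs fiberwise presheaf categories, establishes a local-global principle, and reduces to straightening for locally cartesian fibrations. An earlier variant of the theorem is due to Kositsyn \cite{Kositsyn}. The proof below needs none of these tools. Its external inputs are ordinary straightening, the description of categories as complete Segal spaces, and formal properties of presheaves. The only colimit of categories that we compute is a pushout of fully faithful functors.

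Several ingredients are borrowed. The construction of $\DCorr$ from Conduch\'e fibrations, and in substance Proposition \ref{prop:segal}, are due to Ayala--Francis \cite[\S 2]{AF}; see also \cite{Ruit} and \cite[\S 7]{Blom}. Lemma \ref{lem:pushout} and its proof come from Haine--Ramzi--Steinebrunner \cite[\S\S 2--3]{HRS}, who credit the full faithfulness statement to Martini--Wolf \cite{MW}. We include proofs of both. The idea of comparing the two sides inside a larger category of unital lax functors is Blom's, and so is the functor $R$, which he uses for the Morita double category \cite[Part II]{Blom}. What is new here is the left adjoint $\Gamma$ of Section \ref{sec:first} and the resulting reduction to degrees $0$ and $1$. These replace the computation of Kan extensions.

\heading{Outlook}
The universal property of the Morita double category \cite[Theorem B]{Blom} is a separate result, which we neither use nor reprove. It would be interesting to see how far the same method shortens its proof.

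\heading{Conventions}
We write $\Cat$ for the category of small categories, $\cP(\cA)$ for the category of space-valued presheaves on $\cA$, and $\Ar(\cA) = \Fun([1],\cA)$. The base $\cC$ is small, which can always be arranged by enlarging the universe. Simplicial categories such as $\DCorr$ may take large values. The category of functors over $\cB$ is denoted $\Fun_{/\cB}(-,-)$.

\section{Background on double categories and presheaves}\label{sec:background}

By a \emph{simplicial category} we mean a functor $\DD$ from $\Delta^\op$ to categories. We write $\un\DD \to \Delta^\op$ for its cocartesian unstraightening. A morphism from $d \in \DD_n$ to $d' \in \DD_m$ in $\un\DD$ consists of a map $\alpha \colon [m] \to [n]$ and a morphism $\alpha^* d \to d'$. It is cocartesian if and only if the latter is invertible.

\begin{definition}[Double categories]
A simplicial category $\DD$ is a \emph{double category} if the Segal maps $\DD_n \to \DD_1 \times_{\DD_0} \cdots \times_{\DD_0} \DD_1$ are equivalences for all $n \geq 1$.
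\end{definition}

A category $\cC$ is regarded as the double category $[n] \mapsto \Map([n],\cC)$. Its unstraightening is the left fibration $\Delta_{/\cC}^\op \to \Delta^\op$, where $\Delta_{/\cC}$ is the category of simplices $\sigma \colon [n] \to \cC$.

A map in $\Delta$ is \emph{idle} if its image is convex. Idle maps are closed under composition, and \emph{every map with target $[0]$ or $[1]$ is idle}. The following definition is the one used in \cite{Blom}.

\begin{definition}[Unital lax functors]
Let $\DD$ be a simplicial category. An object $F$ of $\Fun_{/\Delta^\op}(\Delta_{/\cC}^\op, \un\DD)$ has values $F_\sigma \in \DD_n$ for $\sigma \colon [n] \to \cC$, and \emph{structure maps}
\[ \alpha^* F_\sigma \to F_{\sigma\alpha} \qquad \text{for } \alpha \colon [m] \to [n]. \]
We call $F$ a \emph{unital lax functor} if these are invertible for all idle $\alpha$, and a \emph{double functor} if they are invertible for all $\alpha$. The unital lax functors span a full subcategory $\UnitLax(\cC,\DD)$.
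\end{definition}

We will use the following three standard facts.

\begin{recollection}[Complete Segal spaces {\cite{Rezk,JT}}]\label{rec:css}
The nerve $\cC \mapsto \Map([\bullet],\cC)$ is a fully faithful and limit-preserving functor $\Cat \to \cP(\Delta)$, which we suppress from the notation. A simplicial space $Y$ is a category if and only if $\Map([n],Y) \to \Map(K,Y)$ is an equivalence for each of the following maps $K \to [n]$:
\begin{enumerate}[(i)]
\item the inclusion of the spine $[1] \sqcup_{[0]} \cdots \sqcup_{[0]} [1]$, formed in $\cP(\Delta)$, for $n \geq 2$;
\item the map $J \to [0]$, where $J$ is the ordinary nerve of the walking isomorphism, viewed as a levelwise discrete simplicial space.
\end{enumerate}
\end{recollection}

\begin{recollection}[Slices]\label{rec:slices}
For a simplicial space $Y$ there is an equivalence $\cP(\Delta)_{/Y} \simeq \cP(\Delta_{/Y})$. It sends $Z \to Y$ to the presheaf whose value at $\sigma \colon [n] \to Y$ is the space $\Map_{/Y}([n],Z)$ of lifts of $\sigma$. It is natural in $Y$, with pullback corresponding to restriction, since straightening identifies both sides with the category of right fibrations over $\Delta_{/Y}$.

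Thus $\Cat_{/\cC}$ is a full subcategory of $\cP(\Delta_{/\cC})$, naturally in $\cC$. In particular, $\Sl$ is a levelwise full subobject of the simplicial category $\cP(\Delta_{/[\bullet]})$.
\end{recollection}

\begin{recollection}[Families of presheaves]\label{rec:families}
Let $G \colon \cB \to \Cat$ have cocartesian unstraightening $\cU \to \cB$. Let $\un\cP(G) \to \cB^\op$ be the cocartesian unstraightening of $b \mapsto \cP(G(b))$, with functoriality given by restriction. Then there is an equivalence
\[ \Fun_{/\cB^\op}(\cK^\op, \un\cP(G)) \simeq \cP(\cK \times_{\cB} \cU), \]
natural in $\cK \in \Cat_{/\cB}$. The value of a functor $F$ at $k \in \cK$ is the restriction of the corresponding presheaf to the fiber over $k$. Moreover, $F$ sends a morphism of $\cK$ to a cocartesian morphism if and only if the presheaf inverts all of its cocartesian lifts to $\cK \times_{\cB} \cU$. Up to taking opposites, this is \cite[Proposition 7.3]{GHN} together with \cite[Corollary 3.2.2.12]{HTT}, which is numbered 3.2.2.13 in some versions.
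\end{recollection}

\section{The double category of correspondences}\label{sec:corr}

For a functor $\cE \to [n]$, we write $\cE_i$ for the fiber over $i$ and $\cE_{i-1,i}$ for the preimage of $\{i-1 < i\}$. These are full subcategories of $\cE$.

\begin{definition}[Conduch\'e fibrations]\label{def:conduche}
A functor $\cE \to [n]$ is a \emph{Conduch\'e fibration} if for all $i \leq j \leq k$, $x \in \cE_i$ and $z \in \cE_k$, composition induces an equivalence
\begin{equation}\label{eq:coend}
\int^{y \in \cE_j} \Map(x,y) \times \Map(y,z) \longrightarrow \Map(x,z).
\end{equation}
We write $\DCorr_n \subseteq \Cat_{/[n]}$ for the full subcategory of Conduch\'e fibrations.
\end{definition}

If $i = j$ or $j = k$, then \eqref{eq:coend} is an equivalence by the co-Yoneda lemma. Hence $\DCorr_0 = \Cat$ and $\DCorr_1 = \Cat_{/[1]}$. The objects of the latter are called \emph{correspondences}.

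For $\alpha \colon [m] \to [n]$, the projection $\alpha^*\cE \to \cE$ identifies $(\alpha^*\cE)_i$ with $\cE_{\alpha(i)}$. It induces an equivalence on $\Map(x,y)$ whenever $x$ and $y$ lie over $i \leq j$. So the condition for $\alpha^*\cE$ at $(i,j,k)$ is the condition for $\cE$ at $(\alpha(i),\alpha(j),\alpha(k))$. The categories $\DCorr_n$ therefore form a simplicial subobject $\DCorr \subseteq \Sl$. To see that it is a double category, we need one lemma.

\begin{lemma}[{\cite[\S\S 2--3]{HRS}}]\label{lem:pushout}
Let $\cE$ be the pushout in $\Cat$ of fully faithful functors $\cB \xleftarrow{f} \cA \xrightarrow{g} \cB'$. Then $u \colon \cB \to \cE$ and $v \colon \cB' \to \cE$ are fully faithful and jointly essentially surjective. For $x \in \cB$ and $z \in \cB'$, composition induces an equivalence
\[ \int^{y \in \cA} \Map_{\cE}(x,y) \times \Map_{\cE}(y,z) \longrightarrow \Map_{\cE}(x,z). \]
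\end{lemma}

\begin{proof}
Restriction gives an equivalence $\cP(\cE) \simeq \cP(\cB) \times_{\cP(\cA)} \cP(\cB')$. Since $f$ is fully faithful, the left Kan extension functor $f_!$ satisfies $\id \simeq f^* f_!$. So for $N \in \cP(\cB')$, the pair $(f_! g^* N, N)$ defines a presheaf on $\cE$. The space of maps from this presheaf to any $Q \in \cP(\cE)$ is
\[ \Map(f_! g^* N, u^* Q) \times_{\Map(g^* N, f^* u^* Q)} \Map(N, v^* Q) \simeq \Map(N, v^* Q), \]
because the left leg of the pullback is the adjunction equivalence. Hence $v_! N \simeq (f_! g^* N, N)$. In other words, the unit $N \to v^* v_! N$ is invertible and $u^* v_! N$ is left Kan extended from $\cA$.

Now let $N$ be represented by $z$, so that $v_! N$ is represented by $v(z)$. The first conclusion says that $v$ is fully faithful, and by symmetry so is $u$. The second says that the counit $f_! f^* \to \id$ is invertible at the presheaf $\Map_{\cE}(u(-),v(z))$. By the coend formula for $f_!$, this is the displayed equivalence.

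Finally, the pushout cocone factors through the full subcategory of $\cE$ spanned by the images of $u$ and $v$. The inclusion of this subcategory thus has a section, so it is essentially surjective.
\end{proof}

\begin{proposition}\label{prop:segal}
For $n \geq 1$, the Segal map
\[ r \colon \Cat_{/[n]} \to \Cat_{/[1]} \times_{\Cat} \cdots \times_{\Cat} \Cat_{/[1]} \]
has a fully faithful left adjoint $\ell$ with essential image $\DCorr_n$. Consequently, $\DCorr$ is a double category.
\end{proposition}

\begin{proof}
An object $\cM$ of the target is a string of correspondences $\cM_{i-1,i} \to \{i-1<i\}$ in which consecutive terms share a fiber $\cM_i$. Define
\[ \ell\cM = \cM_{0,1} \sqcup_{\cM_1} \cdots \sqcup_{\cM_{n-1}} \cM_{n-1,n} \in \Cat_{/[n]}. \]
A functor over $[n]$ from $\cM_{i-1,i}$ to $\cE$ is the same as a map of correspondences $\cM_{i-1,i} \to \cE_{i-1,i}$, and likewise for the $\cM_i$. Hence $\ell$ is left adjoint to $r$.

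By Lemma \ref{lem:pushout} and induction on $n$, the functors $\cM_{i-1,i} \to \ell\cM$ are fully faithful and jointly essentially surjective. In particular, every object of $\ell\cM$ over $i$ comes from $\cM_i$. So the functors $\cM_{i-1,i} \to (\ell\cM)_{i-1,i}$ are equivalences. This means that the unit is invertible, so $\ell$ is fully faithful.

For $0 < j < n$, the category $\ell\cM$ is the pushout over $\cM_j$ of the categories glued from the first $j$ and the last $n-j$ correspondences. Applying Lemma \ref{lem:pushout} to this pushout shows that \eqref{eq:coend} is an equivalence for $i<j<k$. Thus $\ell\cM$ is a Conduch\'e fibration.

Next, let $\varphi \colon \cE \to \cE'$ be a map in $\DCorr_n$ with $r(\varphi)$ invertible. Then $\varphi$ is an equivalence on each fiber. For $x \in \cE_i$ and $z \in \cE_k$, it induces an equivalence on $\Map(x,z)$ whenever $k - i \leq 1$. The same follows for all $i$ and $k$ by induction on $k-i$, using \eqref{eq:coend} with $j = i+1$. So $\varphi$ is invertible.

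By a triangle identity, this applies to the counit $\ell r \cE \to \cE$ of any $\cE \in \DCorr_n$. Hence the essential image of $\ell$ is $\DCorr_n$, and $r$ restricts to an equivalence on $\DCorr_n$. This restriction is the Segal map of $\DCorr$.
\end{proof}

Call a morphism in $\Cat_{/[n]}$ a \emph{spine equivalence} if its pullback along every idle map $[m] \to [n]$ with $m \leq 1$ is invertible. Since idle maps compose, pullback along an idle map preserves spine equivalences. For $n \geq 1$, the spine equivalences are exactly the morphisms inverted by $r$, because an idle map $[m] \to [n]$ with $m \leq 1$ factors through some $\{i-1<i\}$. Setting $R_n = \ell r$ for $n \geq 1$ and $R_0 = \id$, we obtain the following from Proposition \ref{prop:segal}.

\begin{corollary}\label{cor:coreflection}
The inclusion $\DCorr_n \subseteq \Cat_{/[n]}$ has a right adjoint $R_n$. It inverts spine equivalences, and its counit $R_n \cE \to \cE$ is a spine equivalence. In particular, a spine equivalence between Conduch\'e fibrations is invertible. \qed
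\end{corollary}

\section{A first adjunction}\label{sec:first}

Fix a category $\cC$. We begin by describing unital lax functors $\cC \to \Sl$ as presheaves.

\begin{construction}\label{con:presheaves}
Apply Recollection \ref{rec:families} to $G = \Delta_{/[\bullet]} \colon \Delta \to \Cat$ and $\cK = \Delta_{/\cC}$. The unstraightening of $G$ is the target projection $\Ar(\Delta) \to \Delta$. Since $\Delta_{/\cC} \to \Delta$ is a right fibration, we have $\Delta_{/\cC} \times_\Delta \Ar(\Delta) \simeq \Ar(\Delta_{/\cC})$. We obtain an equivalence
\begin{equation}\label{eq:presheaves}
\Fun_{/\Delta^\op}\bigl(\Delta_{/\cC}^\op, \un\cP(\Delta_{/[\bullet]})\bigr) \simeq \cP(\Ar(\Delta_{/\cC})),
\end{equation}
natural in $\cC$, along which we identify the two sides. By Recollection \ref{rec:slices}, they contain $\UnitLax(\cC,\Sl)$ as a full subcategory.

For $\sigma \colon [n] \to \cC$ and $\alpha \colon [m] \to [n]$, write $(\sigma,\alpha)$ for the object $\sigma\alpha \to \sigma$ of $\Ar(\Delta_{/\cC})$. The presheaf corresponding to $F$ has values
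\[ F(\sigma,\alpha) = \Map_{/[n]}([m], F_\sigma). \]
The cocartesian lifts of $\sigma\alpha \to \sigma$ along the target projection are the morphisms $(\sigma\alpha,\beta) \to (\sigma,\alpha\beta)$ that are the identity on sources. So the structure map $\alpha^* F_\sigma \to F_{\sigma\alpha}$ is invertible if and only if
\begin{equation}\label{eq:structure}
F(\sigma,\alpha\beta) \longrightarrow F(\sigma\alpha,\beta)
\end{equation}
is an equivalence for all $\beta \colon [l] \to [m]$.
\end{construction}

\begin{construction}\label{con:gamma}
The diagonal $\delta \colon \Delta_{/\cC} \to \Ar(\Delta_{/\cC})$, $\sigma \mapsto (\sigma,\id)$, is left adjoint to the source projection $s \colon (\sigma,\alpha) \mapsto \sigma\alpha$. The unit is the identity and the counit is $(\sigma\alpha,\id) \to (\sigma,\alpha)$. Restricting presheaves along these functors gives an adjunction
\[ \Gamma = \delta^* \colon \cP(\Ar(\Delta_{/\cC})) \rightleftarrows \cP(\Delta_{/\cC}) : s^* = \Pi, \]
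where $\Gamma$ is the left adjoint and the counit $\Gamma\Pi \to \id$ is invertible.

Concretely, $\Gamma F$ is the simplicial space over $\cC$ in which the space of lifts of $\sigma$ is $F(\sigma,\id)$, the space of sections of $F_\sigma \to [n]$. For a simplicial space $Y$ over $\cC$, we have $(\Pi Y)_\sigma = \sigma^* Y$. All structure maps of $\Pi Y$ are invertible, because $s$ inverts the morphisms $(\sigma\alpha,\beta) \to (\sigma,\alpha\beta)$. The unit $\eta \colon F \to \Pi\Gamma F$ has components
\[ \eta_\sigma \colon F_\sigma \to \sigma^* \Gamma F. \]
On spaces of lifts of $\alpha \colon [m] \to [n]$, the map $\eta_\sigma$ is $F(\sigma,\alpha) \to F(\sigma\alpha,\id)$. This is \eqref{eq:structure} for $\beta = \id$.
\end{construction}

\begin{definition}[Edgewise equivalences]
A morphism $\varphi$ in $\UnitLax(\cC,\Sl)$ is an \emph{edgewise equivalence} if $\varphi_\sigma$ is invertible for all $\sigma \colon [n] \to \cC$ with $n \leq 1$.
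\end{definition}

\begin{proposition}\label{prop:first}
The adjunction of Construction \ref{con:gamma} restricts to an adjunction
\[ \Gamma \colon \UnitLax(\cC,\Sl) \rightleftarrows \Cat_{/\cC} : \Pi. \]
Its counit is invertible, its unit is an edgewise equivalence, and $\Gamma$ inverts edgewise equivalences.
\end{proposition}

\begin{proof}
If $\cD$ is a category over $\cC$, then each $\sigma^*\cD$ is a category, so $\Pi\cD$ lies in $\UnitLax(\cC,\Sl)$.

Conversely, let $F \in \UnitLax(\cC,\Sl)$ and $\sigma \colon [n] \to \cC$. Consider the simplicial spaces $K$ over $[n]$ for which $\eta_\sigma$ induces an equivalence
\begin{equation}\label{eq:unit}
\Map_{/[n]}(K, F_\sigma) \longrightarrow \Map_{/[n]}(K, \sigma^*\Gamma F).
\end{equation}
This class is closed under colimits. It contains all idle maps $[m] \to [n]$, by the description of $\eta_\sigma$ above and because $F$ is unital lax. It therefore contains $[n]$ itself and its spine. If $n \leq 1$, then it contains every $K$, since all maps $[m] \to [n]$ are idle. So $\eta_\sigma$ is invertible for $n \leq 1$.

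To see that $\Gamma F$ is a category, let $K \to [n]$ be one of the maps in Recollection \ref{rec:css}. The map $\Map([n],\Gamma F) \to \Map(K,\Gamma F)$ lies over the equivalence $\Map([n],\cC) \to \Map(K,\cC)$. On fibers over $\sigma \colon [n] \to \cC$ it is
\[ \Map_{/[n]}([n], \sigma^*\Gamma F) \longrightarrow \Map_{/[n]}(K, \sigma^*\Gamma F). \]
We have just seen that \eqref{eq:unit} is an equivalence for both $[n]$ and $K$. So this map is equivalent to $\Map_{/[n]}([n], F_\sigma) \to \Map_{/[n]}(K, F_\sigma)$, which is an equivalence because $F_\sigma$ and $[n]$ are categories. Hence $\Gamma F$ is a category. The adjunction therefore restricts, and its unit and counit are as claimed.

Finally, if $\varphi$ is an edgewise equivalence, then the functor $\Gamma\varphi$ induces equivalences on the spaces of lifts of all $0$-simplices and $1$-simplices of $\cC$. It is thus an equivalence in simplicial degrees $0$ and $1$, and hence in all degrees by the Segal condition.
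\end{proof}

\section{A second adjunction}\label{sec:second}

The category $\UnitLax(\cC,\DCorr)$ is the full subcategory of $\UnitLax(\cC,\Sl)$ spanned by those $F$ for which every $F_\sigma$ is a Conduch\'e fibration. We now apply the functors $R_n$ of Corollary \ref{cor:coreflection} objectwise.

\begin{proposition}\label{prop:second}
The inclusion $\iota$ is part of an adjunction
\[ \iota \colon \UnitLax(\cC,\DCorr) \rightleftarrows \UnitLax(\cC,\Sl) : R, \]
where the right adjoint satisfies $(RF)_\sigma = R_n F_\sigma$. Its unit is invertible, its counit is an edgewise equivalence, and $R$ inverts edgewise equivalences.
\end{proposition}

\begin{proof}
Let $\cE' \in \DCorr_m$ and $\cE \in \Cat_{/[n]}$. The space of morphisms from $\cE'$ to $\cE$ in $\un\Sl$ is
\[ \coprod_{\alpha \colon [n] \to [m]} \Map_{/[n]}(\alpha^*\cE', \cE). \]
Each $\alpha^*\cE'$ is a Conduch\'e fibration, so the counit $R_n\cE \to \cE$ induces an equivalence on this space. Hence the full inclusion $\un\DCorr \subseteq \un\Sl$ has a right adjoint, given on fibers by the $R_n$. Its counit lies over identities of $\Delta^\op$, so this is an adjunction relative to $\Delta^\op$ in the sense of \cite[\S 7.3.2]{HA}. Postcomposition yields an adjunction $\iota \dashv R$ between the categories $\Fun_{/\Delta^\op}(\Delta_{/\cC}^\op,-)$. Its unit is invertible, and its counit has components $R_n F_\sigma \to F_\sigma$. These are invertible for $n \leq 1$.

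We check that $RF$ is unital lax if $F$ is. For idle $\alpha \colon [m] \to [n]$, the counit gives a commutative square
\begin{equation}\label{eq:square}
\begin{tikzcd}
\alpha^* (RF)_\sigma \ar[r] \ar[d] & (RF)_{\sigma\alpha} \ar[d] \\
\alpha^* F_\sigma \ar[r] & F_{\sigma\alpha}
\end{tikzcd}
\end{equation}
whose bottom map is invertible. Both vertical maps are spine equivalences, since $\alpha^*$ preserves these. The top map is therefore a spine equivalence between Conduch\'e fibrations, so it is invertible by Corollary \ref{cor:coreflection}.

Finally, let $\varphi$ be an edgewise equivalence and let $\sigma \colon [n] \to \cC$. For idle $\alpha \colon [m] \to [n]$ with $m \leq 1$, the structure maps identify $\alpha^*\varphi_\sigma$ with the invertible map $\varphi_{\sigma\alpha}$. So $\varphi_\sigma$ is a spine equivalence, and $(R\varphi)_\sigma = R_n \varphi_\sigma$ is invertible.
\end{proof}

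\section{The straightening result}\label{sec:straightening}

Theorem \ref{theoremA} follows by composing the two adjunctions.

\begin{theorem}[Theorem \ref{theoremA}]\label{thm:main}
For every category $\cC$, the functor
\[ \Gamma\iota \colon \UnitLax(\cC,\DCorr) \to \Cat_{/\cC} \]
is an equivalence with inverse $R\Pi$. It is natural in $\cC$.
\end{theorem}

\begin{proof}
By Propositions \ref{prop:first} and \ref{prop:second}, the functor $\Gamma\iota$ is left adjoint to $R\Pi$. The unit and counit of this adjunction are the composites
\[ F \longrightarrow R\iota F \xrightarrow{\;R\eta\;} R\Pi\Gamma\iota F
\qquad\text{and}\qquad
\Gamma\iota R\Pi\cD \xrightarrow{\;\Gamma\varepsilon\;} \Gamma\Pi\cD \longrightarrow \cD, \]
where $\eta$ is the unit of $\Gamma \dashv \Pi$ and $\varepsilon$ is the counit of $\iota \dashv R$. The unlabeled maps are invertible. Both $\eta$ and $\varepsilon$ are edgewise equivalences, and both $R$ and $\Gamma$ invert edgewise equivalences. So all four maps are invertible.

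For naturality, note that $\Gamma\iota$ is obtained by restricting the composite
\[ \Fun_{/\Delta^\op}\bigl(\Delta_{/\cC}^\op, \un\cP(\Delta_{/[\bullet]})\bigr) \simeq \cP(\Ar(\Delta_{/\cC})) \xrightarrow{\;\delta^*\;} \cP(\Delta_{/\cC}) \simeq \cP(\Delta)_{/\cC} \]
to full subcategories. The two equivalences are natural in $\cC$ by Construction \ref{con:presheaves} and Recollection \ref{rec:slices}, and $\delta^*$ is natural because the diagonal is. The full subcategories $\UnitLax(\cC,\DCorr)$ and $\Cat_{/\cC}$ are stable under precomposition and pullback, respectively. Hence the functors $\Gamma\iota$ assemble into a natural transformation, which we have shown to be invertible at each $\cC$.
\end{proof}

\section{Epilogue: Comparison with earlier results}\label{sec:epilogue}

\begin{remark}[Other models of $\DCorr$]
By \cite[Lemma 2.2.8]{AF}, the functors of Definition \ref{def:conduche} are exactly the exponentiable fibrations over $[n]$. So our $\DCorr$ is the double category denoted $\mathbb{C}\mathrm{ond}$ in \cite[\S 7]{Blom}. It is shown there to be equivalent to the model built from the Morita double category of spans, and it is compared with the models of Ruit \cite{Ruit} and Heine \cite{Heine}.
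\end{remark}

\begin{remark}[The straightening in low degrees]
The unital lax functor $R\Pi\cD$ sends an object $c$ to the fiber $\cD_c$ and an arrow $f$ to the correspondence $f^*\cD \to [1]$. For composable arrows $c \xrightarrow{f} c' \xrightarrow{g} c''$, its value on the associated $2$-simplex $\sigma$ is $f^*\cD \sqcup_{\cD_{c'}} g^*\cD$. Consider the square \eqref{eq:square} for $F = \Pi\cD$ and the inner face $\alpha \colon [1] \to [2]$. Its bottom and right maps are invertible, so the structure map is the restriction of the counit $R_2\,\sigma^*\cD \to \sigma^*\cD$. By Lemma \ref{lem:pushout}, it is given on mapping spaces by composition:
\[ \int^{y \in \cD_{c'}} \Map_{/f}(x,y) \times \Map_{/g}(y,z) \longrightarrow \Map_{/gf}(x,z). \]
Here $\Map_{/f}$ denotes the space of morphisms lying over $f$. This agrees with the description in \cite[\S 8]{Blom}.
\end{remark}

We also recover the classification of Conduch\'e fibrations by Ayala--Francis \cite[Theorem 2.3.10]{AF}, in the form given in \cite[\S 8]{Blom}. Call $\cD \to \cC$ a \emph{Conduch\'e fibration} if $\sigma^*\cD \to [n]$ is one for every $\sigma \colon [n] \to \cC$.

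\begin{corollary}
Under the equivalence of Theorem \ref{thm:main}, Conduch\'e fibrations over $\cC$ correspond to double functors $\cC \to \DCorr$.
\end{corollary}

\begin{proof}
If $\cD \to \cC$ is a Conduch\'e fibration, then $R\Pi\cD \simeq \Pi\cD$, and all structure maps of $\Pi\cD$ are invertible. Conversely, if $F \colon \cC \to \DCorr$ is a double functor, then all the maps \eqref{eq:structure} are equivalences. Hence every $\eta_\sigma$ is invertible, and $\sigma^*\Gamma F \simeq F_\sigma$ is a Conduch\'e fibration.
\end{proof}

\end{document}
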